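\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lb}{\boldsymbol{\Lambda}}
\newcommand{\Gb}{\boldsymbol{\Gamma}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qed}{\hfill $\square$}
\newenvironment{proof}{\noindent{\sc Proof.}}{\qed\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{{\sc A Short Proof of the Characterization of Model Multi-colour Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A repetitive Meyer multi-colour set is a regular model set exactly when its local hull is an almost everywhere one-to-one extension of its autocorrelation hull. We give a short proof of this theorem of Lee and Moody. The internal space is taken to be the autocorrelation hull itself, with a finer topology, and the lattice is the graph of the canonical map from physical space. One statement about the fibres over the torus then serves for both implications.
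\end{abstract}

\section{Introduction}

A model set in a group $G$ is made from three pieces of data: an internal group $H$, a lattice in $G\times H$, and a window in $H$. None of these is visible in the resulting point set. To recognize a model set by an intrinsic property, one has to produce all three from the points alone.

Lee and Moody \cite{LM} did this for multi-colour sets, or multi-sets, by comparing two completions of the translation orbit of a multi-set $\Lb$. In the local hull $\X(\Lb)$, two translates are close if they match on a large region after a small shift. In the autocorrelation hull $\A(\Lb)$, they are close if they match outside a set of small density after a small shift. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}\label{main}
Let $\Lb$ be a repetitive Meyer multi-set in a compactly generated locally compact Abelian group $G$. The following are equivalent.
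\begin{itemize}
\item[\rm (i)] Some continuous $G$-map $\beta:\X(\Lb)\to\A(\Lb)$ is one-to-one almost everywhere with respect to $\A(\Lb)$.
\item[\rm (ii)] $\Lb$ is a regular model multi-set.
\item[\rm (iii)] Every element of $\X(\Lb)$ is a regular model multi-set.
\end{itemize}
\end{theorem}

The difficulty lies in obtaining a cut and project scheme from (i). In \cite{LM}, and in the one-colour theory of Baake, Lenz and Moody \cite{BLM}, the scheme comes from a completion process due to Baake and Moody \cite{BM}. One must then identify its torus with $\A(\Lb)$, recover the windows and show that they are compact. Regularity is deduced in \cite{LM} from Moody's almost everywhere uniform distribution theorem \cite{Moody}. Aujogue \cite{Auj1} characterized model multi-sets in $\R^n$ without regularity, using the Ellis semigroup. He later gave a short proof for one colour \cite{Auj2}. That proof obtains the scheme by quoting Schlottmann's characterization of model sets \cite{Sch1}, and it does not deal with regularity or with $\A(\Lb)$. The related criterion of Lenz, Richard and Strungaru \cite{LRS} starts from Meyer's theorem that every Meyer set lies in a model set.

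Here the scheme is written down directly. Let $\iota:G\to\A(\Lb)$ be the canonical map. After a normalization, the windows are the closures $W_i$ of the images of the colours, and they are compact because $\A(\Lb)$ is. The internal space is the group $\A(\Lb)$, retopologized so that $W-W$ becomes a neighbourhood of $0$, where $W=\bigcup W_i$. The lattice is the graph of $\iota$ over \emph{all} of $G$. With this choice the lattice axioms are almost immediate, and $\A(\Lb)$ is the torus of the scheme by construction. A boundary point of a window has two multi-sets over it, and this gives both conditions required of the windows. The argument works for any compact group in place of $\A(\Lb)$, so it also recovers the corresponding implication of \cite{Auj1,Auj2}.

Several ingredients have precedents. For $G=\Z$, windows inside the compact group itself go back to Paul \cite{Paul}. Lemma~\ref{finer} is an elementary Abelian form of Machado's theorem on compact approximate subgroups \cite{Mach}. Enlarging the internal space so as to absorb a translation occurs in \cite{RS}. Working with the graph of the torus parametrization is the viewpoint of Keller and Richard \cite{KR}. The last section follows the ideas of Schlottmann \cite{Sch2} and of Moody and Strungaru \cite{MS}, shortened by the use of this graph. We assume only textbook facts on topological groups and the basic properties of local hulls recalled at the start of Section~\ref{hulls}.

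\section{Preliminaries}

Throughout, $G$ is a compactly generated locally compact Abelian group with Haar measure $\theta$. We shall only use that $G$ is $\sigma$-compact. A subset of $G$ is {\em locally finite} if it meets each compact set in finitely many points. A subset $B$ is {\em relatively dense} if $B+K=G$ for some compact $K$. A {\em multi-set} is a tuple $\Lb=(\Lam_i)_{i\le m}$ of locally finite subsets of $G$, and its {\em support} is $\supp\Lb=\bigcup_i\Lam_i$. Translations and intersections are taken colour by colour.

\begin{defi}
{\em A multi-set $\Lb$ is {\em Meyer} if each $\Lam_i$ is uniformly discrete and relatively dense, and $\Lam_i-\Lam_i\subset\Lam_i+J_i$ for some finite set $J_i$. It is {\em repetitive} if, for each compact $K$, the set of $t\in G$ with $(t+\Lb)\cap K=\Lb\cap K$ is relatively dense.}
\end{defi}

Densities refer to a fixed van Hove sequence $\{A_n\}$ of compact sets. Thus $\theta(\partial^KA_n)=o(\theta(A_n))$ for each compact $K$, where
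\[
\partial^KA=\big((K+A)\setminus A^\circ\big)\cup\big((-K+\overline{G\setminus A})\cap A\big).
\]
A uniformly discrete set has $o(\theta(A_n))$ points in $\partial^KA_n$, because small disjoint neighbourhoods of these points lie in a thicker boundary. In particular, translating such a set changes its number of points in $A_n$ by $o(\theta(A_n))$.

\begin{defi}
{\em A {\em cut and project scheme} (CPS) over $G$ is a locally compact Abelian group $H$ with a discrete cocompact subgroup $\widetilde L\subset G\times H$ that projects injectively to $G$ and densely to $H$. We write $\widetilde L=\{(x,\phi(x)):x\in L\}$ with $L\subset G$, and put $\Lam(B)=\phi^{-1}(B)$ for $B\subset H$.}
\end{defi}

If $C\subset H$ is compact, then $\Lam(C)$ is locally finite. It is also uniformly discrete, since its differences lie in $\Lam(C-C)$.

\begin{defi}
{\em A multi-set $\Lb$ is a {\em model multi-set} if there are a CPS, elements $s_i\in G$ and compact sets $W_i=\overline{W_i^\circ}\neq\emptyset$ in $H$ such that
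\[
s_i+\Lam(W_i^\circ)\subset\Lam_i\subset s_i+\Lam(W_i)\qquad(i\le m).
\]
It is {\em regular} if the $W_i$ can be chosen with boundaries of Haar measure zero.}
\end{defi}

The {\em torus} of a CPS is the compact group $\T=(G\times H)/\widetilde L$, with Haar probability measure $\lambda$. We write $[s,h]$ for the class of $(s,h)$, and $[B\times C]$ for the image of $B\times C$. The quotient map is a local homeomorphism. The group $G$ acts on $\T$ through the homomorphism $g\mapsto[g,0]$, which has dense image because $\phi(L)$ is dense in $H$.

We normalize the Haar measure $\theta_H$ so that Weil's formula \cite{Fol} reads
\begin{equation}\label{weil}
\int_\T\sum_{z\in\tau}f(z)\,d\lambda(\tau)=\int_{G\times H}f\,d(\theta\times\theta_H).
\end{equation}
Here $f$ is continuous with compact support, or is the indicator function of a compact set. For the indicator function of $K\times C$, the sum is non-zero exactly on $[K\times C]$. Since $G$ is $\sigma$-compact, it follows that for compact $C\subset H$,
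\begin{equation}\label{null}
\lambda([G\times C])=0\iff\theta_H(C)=0 .
\end{equation}

\section{The two hulls and the torus}\label{hulls}

In the {\em local topology}, a net of multi-sets $\Gb^\alpha$ converges to $\Gb$ if, for each compact $K$ and each neighbourhood $V$ of $0$, eventually $(v+\Gb^\alpha)\cap K=\Gb\cap K$ for some $v\in V$ depending on $\alpha$. The {\em local hull} $\X(\Lb)$ is the closure of $G+\Lb$. We use the following standard facts, whose proofs are unaffected by colours (see \cite{Sch2}, and \cite[Sec.\,2]{BLM} for a summary). The topology is Hausdorff and the action of $G$ is jointly continuous. If $\supp\Lb-\supp\Lb$ is locally finite, then $\X(\Lb)$ is compact. If $\Lb$ is in addition repetitive, then $\X(\Lb)$ is {\em minimal}, that is, $\X(\Gb)=\X(\Lb)$ for all $\Gb\in\X(\Lb)$.

For the second hull, put
\[
d(\Gb,\Gb')=\limsup_{n\to\infty}\frac{\sum_i\sharp\big((\Gam_i\,\triangle\,\Gam_i')\cap A_n\big)}{\theta(A_n)},
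\]
and let $P_\epsilon=\{t\in G:d(t+\Lb,\Lb)<\epsilon\}$. The sets $V+P_\epsilon$, with $V$ a neighbourhood of $0$ and $\epsilon>0$, form a base at $0$ for the {\em autocorrelation topology} on $G$. The {\em autocorrelation hull} $\A(\Lb)$ is the Hausdorff completion of $G$ in this group topology. The canonical map $G\to\A(\Lb)$ is a continuous homomorphism with dense image, and $G$ acts through it by translation.

If $\X(\Lb)$ is compact, a continuous $G$-map $\beta:\X(\Lb)\to\A(\Lb)$ has compact dense image. So $\beta$ is onto and $\A(\Lb)$ is compact. A map onto a compact group is {\em one-to-one a.e.} if Haar almost every point has exactly one preimage.

\begin{lemma}\label{pointwise}
Let $\Gb^\alpha\to\Gb$, and suppose that the supports of the $\Gb^\alpha$ lie in one locally finite set $D$. Given $x\in G$ and $i\le m$, for all large $\alpha$ we have $x\in\Gam_i^\alpha$ if and only if $x\in\Gam_i$.
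\end{lemma}

\begin{proof}
Choose a compact symmetric neighbourhood $V$ of $0$ such that $x+V$ contains no point of $D\cup\supp\Gb$ except possibly $x$. For large $\alpha$ there is $v\in V$ such that $v+\Gb^\alpha$ and $\Gb$ agree on $x+V$. If $x\in\Gam_i$ then $x-v\in\Gam_i^\alpha$, and if $x\in\Gam_i^\alpha$ then $x+v\in\Gam_i$. In either case $v=0$.
\end{proof}

The Meyer condition does not by itself relate different colours, as the example $(\Z,\sqrt2\,\Z)$ shows. Repetitivity supplies the link.

\begin{prop}\label{meyer}
Let $\Lb$ be a repetitive Meyer multi-set. Then $\X(\Lb)$ is compact and minimal. If $\Gb\in\X(\Lb)$ has support $S$, then each $\Gam_i$ is relatively dense, and $S-S+S-S\subset S+F$ for some finite set $F$.
\end{prop}

\begin{proof}
Write $B\preceq C$ if finitely many translates of $C$ cover $B$. If $C+K=G$, then $B\subset C+((B-C)\cap K)$. Hence
\begin{equation}\label{cover}
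B\preceq C\quad\mbox{if $C$ is relatively dense and $B-C$ is locally finite.}
\end{equation}
Pick $x_i\in\Lam_i$. By repetitivity, $R=\bigcap_i(\Lam_i-x_i)$ is relatively dense. Also $\Lam_i-R\subset\Lam_i-\Lam_i+x_i$ is locally finite. So $\Lam_i\preceq R\preceq\Lam_1$ for every $i$. Since $\Lam_1-\Lam_1\preceq\Lam_1$, the class of sets $B\preceq\Lam_1$ is closed under forming $B-B'$. It therefore contains the symmetric set $\Delta=\supp\Lb-\supp\Lb$ and also $\Delta+\Delta+\Delta$. Both sets are thus locally finite, and $\X(\Lb)$ is compact and minimal.

On each compact set, $\Gb$ agrees with a translate of $\Lb$. So each $\Gam_i$ is relatively dense and $S-S\subset\Delta$. Then $(S-S+S-S)-S$ lies in a translate of $\Delta+\Delta+\Delta$, and (\ref{cover}) applies.
\end{proof}

Now fix a CPS, compact sets $W_i\subset H$, and a multi-set $\Lb$ with
\begin{equation}\label{between}
\Lam(W_i^\circ)\subset\Lam_i\subset\Lam(W_i)\qquad(i\le m).
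\end{equation}
Put $W=\bigcup_iW_i$. The hull $\X(\Lb)$ is compact, since $\Lam(W-W)$ is locally finite. Consider the compact $G$-invariant set
\[
Y=\overline{\{(g+\Lb,[g,0]):g\in G\}}\subset\X(\Lb)\times\T .
\]
We say that $\Gb$ {\em lies over} $\tau$ if $(\Gb,\tau)\in Y$. The next proposition is used in both directions of Theorem~\ref{main}.

\begin{prop}\label{fibres}
Assume {\rm (\ref{between})}, and let $(s,h)\in G\times H$.
\begin{itemize}
\item[\rm (a)] If $\Gb$ lies over $[s,h]$, then
\[
s+\Lam(W_i^\circ-h)\subset\Gam_i\subset s+\Lam(W_i-h)\qquad(i\le m).
\]
\item[\rm (b)] If, for some $i$, the point $h$ is in the closures of both $\phi(\Lam_i)$ and $\phi(L\setminus\Lam_i)$, then at least two multi-sets lie over $[s,h]$.
\end{itemize}
\end{prop}

\begin{proof}
By invariance we may take $s=0$. A multi-set $\Gb$ lies over $[0,h]$ if and only if there is a net $x_\alpha\in L$ with
\begin{equation}\label{net}
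\phi(x_\alpha)\to h,\qquad -x_\alpha+\Lb\to\Gb .
\end{equation}
Sufficiency holds because $[-x_\alpha,0]=[0,\phi(x_\alpha)]$. For necessity, let $g_\alpha+\Lb\to\Gb$ and $[g_\alpha,0]\to[0,h]$. Lifting to $G\times H$ gives $x_\alpha\in L$ with $(g_\alpha+x_\alpha,\phi(x_\alpha))\to(0,h)$. Then (\ref{net}) follows from the continuity of the action.

In (\ref{net}), the $\phi(x_\alpha)$ eventually lie in a compact set $C$, so the supports of the $-x_\alpha+\Lb$ lie in $\Lam(W-C)$. By Lemma~\ref{pointwise}, for each $x\in G$ and all large $\alpha$,
\begin{equation}\label{test}
x\in\Gam_i\iff x+x_\alpha\in\Lam_i .
\end{equation}

(a) If $x\in\Gam_i$, then (\ref{test}) gives $x\in L$ and, in the limit, $\phi(x)+h\in W_i$. If $x\in L$ and $\phi(x)+h\in W_i^\circ$, then eventually $x+x_\alpha\in\Lam(W_i^\circ)\subset\Lam_i$, so $x\in\Gam_i$.

(b) Since $\X(\Lb)$ is compact, we can satisfy (\ref{net}) once with all $x_\alpha\in\Lam_i$ and once with all $x_\alpha\in L\setminus\Lam_i$. By (\ref{test}), the first limit contains $0$ in colour $i$ and the second does not.
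\end{proof}

\section{From a torus parametrization to model multi-sets}

Let $Z$ be a compact Abelian group, and let $\iota:G\to Z$ be a continuous homomorphism with dense image, through which $G$ acts on $Z$. The case needed for Theorem~\ref{main} is $Z=\A(\Lb)$. In this section we assume:

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{$\Lb$ is a repetitive Meyer multi-set, and $\beta:\X(\Lb)\to Z$ is a continuous $G$-map with a one-point fibre $\{\Lb'\}$.}}
\medskip

\noindent
Subtracting a constant from $\beta$, we arrange that $\beta(\Lb')=0$. By Proposition~\ref{meyer}, $\X(\Lb')=\X(\Lb)$, the set $S=\supp\Lb'$ is relatively dense, and $S-S+S-S\subset S+F$ with $F$ finite. Define compact subsets of $Z$ by
\[
W_i=\overline{\iota(\Lam_i')},\qquad W=\bigcup_iW_i,\qquad E=W-W .
\]
Applying $\iota$ to the inclusion for $S$ and taking closures gives
\begin{equation}\label{approx}
E+E\subset W+\iota(F).
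\end{equation}

\begin{prop}\label{preimage}
$\iota^{-1}(W_i)=\Lam_i'$ for each $i\le m$.
\end{prop}

\begin{proof}
Let $\iota(x)\in W_i$. Choose $y_\alpha\in\Lam_i'$ such that $\iota(y_\alpha)\to\iota(x)$ and $-y_\alpha+\Lb'$ converges, say to $\Gb$. Then $\beta(x+\Gb)=0$, so $x+\Gb=\Lb'$. Lemma~\ref{pointwise}, with $D=S-S$, gives $0\in\Gam_i$. Hence $x\in\Lam_i'$. The other inclusion is trivial.
\end{proof}

\begin{lemma}\label{finer}
The sets $E\cap N$, with $N$ a neighbourhood of $0$ in $Z$, form a base at $0$ for a locally compact group topology on $Z$. It is finer than the original topology and agrees with it on $W$.
\end{lemma}

\begin{proof}
Consider the finitely many closed sets $f+W$, $f\in\iota(F)$. Those that contain $0$ have $-f\in W$, and so lie in $E$. The others all miss some neighbourhood $N_0$ of $0$. Thus (\ref{approx}) and $E=-E$ give
\begin{equation}\label{local}
(E-E)\cap N_0\subset E .
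\end{equation}
Given $N$, choose a neighbourhood $N'$ of $0$ with $N'-N'\subset N\cap N_0$. Then $(E\cap N')-(E\cap N')\subset E\cap N$. So these sets define a group topology, which is finer than the original one and hence Hausdorff.

For $e\in E$ and $N\subset N_0$, (\ref{local}) gives $E\cap(e+N)\subset e+(E\cap N)$. The two topologies therefore agree on $E$, and $E$ is a compact neighbourhood of $0$ in the new one. They also agree on $W$, which lies in a translate of $E$.
\end{proof}

Let $H$ be the group $Z$ with this finer topology. By the lemma, $W_i$ is compact in $H$ and is the closure of $\iota(\Lam_i')$ in $H$ as well.

\begin{prop}\label{scheme}
The group $H$ and the graph $\widetilde L=\{(g,\iota(g)):g\in G\}$ form a CPS. The map $[s,h]\mapsto\iota(s)-h$ is an isomorphism of topological groups from its torus onto $Z$.
\end{prop}

\begin{proof}
The graph projects injectively to $G$. It is the kernel of the continuous homomorphism $p:G\times H\to Z$, $p(s,h)=\iota(s)-h$. By (\ref{approx}) and Proposition~\ref{preimage}, $\iota^{-1}(E)\subset S+F$ is locally finite. As $E$ is a neighbourhood of $0$ in $H$, the group $\widetilde L$ is discrete.

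Choose a compact $K$ with $S+K=G$. The compact subset $W+\iota(K)$ of $Z$ contains $\iota(G)$, so
\[
W+\iota(K)=Z .
\]
Thus $p$ maps the compact set $(-K)\times W$ onto $Z$. Hence $(G\times H)/\widetilde L$ is compact, and the induced continuous bijection onto $Z$ is a homeomorphism. Finally, the closure of $\iota(G)$ in $H$ is a subgroup containing $W$ and $\iota(K)$, so it is all of $H$.
\end{proof}

\begin{theorem}\label{tomodel}
Under the assumptions of this section, every element of $\X(\Lb)$ is a model multi-set. If $\beta$ is one-to-one a.e., then every element is a regular model multi-set.
\end{theorem}

\begin{proof}
Use the CPS of Proposition~\ref{scheme}, in which $L=G$ and $\phi=\iota$, and identify its torus with $Z$. From now on, closures, interiors and boundaries of windows refer to $H$. Since $\Lam_i'=\Lam(W_i)$, Proposition~\ref{fibres} applies to $\Lb'$. The set $Y$ is the graph of $\beta$, because $\beta$ is continuous, $\beta(g+\Lb')=[g,0]$, and the orbit of $\Lb'$ is dense.

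Let $h\in\partial W_i$. Then $h$ is in the closure of $\iota(\Lam_i')$. It is also in the closure of the open set $H\setminus W_i$, in which $\iota(G\setminus\Lam_i')$ is dense. By Proposition~\ref{fibres}(b),
\begin{equation}\label{singular}
\mbox{each point of $[G\times\partial W_i]$ has at least two preimages under $\beta$.}
\end{equation}
For $x\in G$, the point $[x,\iota(x)]=0$ has only one preimage, so $\iota(x)\notin\partial W_i$. Hence $\iota(\Lam_i')\subset W_i^\circ$, and therefore $W_i=\overline{W_i^\circ}\ne\emptyset$. By Proposition~\ref{fibres}(a), every element of $\X(\Lb)$ is a model multi-set whose windows are translates of the $W_i$.

If $\beta$ is one-to-one a.e., then $[G\times\partial W_i]$ is null by (\ref{singular}). So $\theta_H(\partial W_i)=0$ by (\ref{null}).
\end{proof}

\noindent{\bf Remark:} The proof gives the same translation $s$ for all colours. The group $H$ need not be $\sigma$-compact: for $\Z\subset\R$ it is $\R/\Z$ with the discrete topology. If a smaller scheme is wanted, replace $H$ by the open subgroup $H_0$ generated by $W$, and $\widetilde L$ by $\widetilde L\cap(G\times H_0)$. Since $p$ maps $(-K)\times W$ onto $Z$, this changes neither the torus nor the conclusion. The internal space is then compactly generated and the lattice is countable.

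\section{From a model multi-set to a torus parametrization}

Let $\Lb$ be a regular model multi-set. Repetitivity is not needed in this section. We begin with two normalizations.

First, the map $\Gb\mapsto(\Gam_i-s_i)_{i\le m}$ is a homeomorphism for the local topology and commutes with translations. Applying it to $\Lb$ does not change the sets $P_\epsilon$. So we may take all $s_i=0$, and then (\ref{between}) holds.

Second, the common periods of the windows form a closed subgroup $I\subset W_1-W_1$, which is compact. The quotient map $H\to H/I$ is open and proper, and it carries Haar measure to Haar measure. The sets $W_i$, $W_i^\circ$ and $\partial W_i$ are unions of cosets of $I$. Passing to $H/I$ therefore gives a CPS with the same $L$, and windows with the same properties that define the same sets $\Lam(W_i^\circ)$ and $\Lam(W_i)$. So, as in \cite{LM}, we may assume that
\begin{equation}\label{irred}
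h+W_i=W_i\ \mbox{ for all } i\le m\quad\Longrightarrow\quad h=0 .
\end{equation}

The following theorem will result from the three propositions after it.

\begin{theorem}\label{frommodel}
For every regular model multi-set $\Lb$, some continuous $G$-map $\beta:\X(\Lb)\to\A(\Lb)$ is one-to-one a.e.
\end{theorem}

\begin{prop}\label{graph}
The set $Y$ is the graph of a continuous $G$-map from $\X(\Lb)$ onto $\T$ that is one-to-one a.e.
\end{prop}

\begin{proof}
Both projections of $Y$ have compact dense image, so both are onto. Suppose that $\Gb$ lies over $[s,h]$ and over $[s',h']$. By Proposition~\ref{fibres}(a), $\Gam_1$ is a non-empty subset of both $s+L$ and $s'+L$. Changing the second representative, we may assume that $s'=s$. Since $\phi(L)$ is dense and $W_i=\overline{W_i^\circ}$, the same proposition gives
\[
W_i-h=\overline{\phi(\Gam_i-s)}=W_i-h'\qquad(i\le m).
\]
So $h=h'$ by (\ref{irred}). The projection $Y\to\X(\Lb)$ is thus a continuous bijection of compact Hausdorff spaces, and the invariant set $Y$ is the graph of a continuous $G$-map.

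If $\phi(x)+h\in\partial W_i$ for some $x\in L$, then $[s,h]=[s+x,h+\phi(x)]$ belongs to $[G\times\partial W_i]$. Outside the union of these sets, which is null by (\ref{null}), the two bounds in Proposition~\ref{fibres}(a) coincide and determine $\Gb$.
\end{proof}

It remains to identify $\T$ with $\A(\Lb)$. For this we need the classical density formula \cite{Sch1}, which we prove by Weyl's method.

\begin{prop}\label{density}
If $B\subset H$ is relatively compact and $\theta_H(\partial B)=0$, then $\sharp(\Lam(B)\cap A_n)/\theta(A_n)\to\theta_H(B)$.
\end{prop}

\begin{proof}
The indicator function of $B$ lies between functions in $C_c(H)$ whose integrals are arbitrarily close. So it is enough to prove that
\begin{equation}\label{mean}
\frac1{\theta(A_n)}\sum_{x\in L\cap A_n}f(\phi(x))\to\int_Hf\,d\theta_H\qquad(f\in C_c(H)).
\end{equation}
Take $u\in C_c(G)$ of integral $1$, supported in a symmetric compact set $K$. The function $\Phi(\tau)=\sum_{(g,h)\in\tau}u(g)f(h)$ is continuous on $\T$, and $\int\Phi\,d\lambda=\int f\,d\theta_H$ by (\ref{weil}). The averages of $g\mapsto\Phi([-g,0])$ over $A_n$ tend to $\int\Phi\,d\lambda$. Indeed, this holds for any character of $\T$ in place of $\Phi$, since non-trivial characters of $\T$ give non-trivial characters of $G$, and it extends to $\Phi$ by uniform approximation. Now
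\[
\int_{A_n}\Phi([-g,0])\,d\theta(g)=\sum_{x\in L}f(\phi(x))\int_{A_n}u(x-g)\,d\theta(g).
\]
The integral on the right is bounded, and equals $1_{A_n}(x)$ unless $x\in\partial^KA_n$. Only $o(\theta(A_n))$ points of $\Lam(\supp f)$ lie in $\partial^KA_n$, so (\ref{mean}) follows.
\end{proof}

\begin{prop}\label{AT}
The autocorrelation topology on $G$ is the inverse image of the topology of $\T$ under $g\mapsto[g,0]$. Consequently $\A(\Lb)\cong\T$, as topological groups with $G$-action.
\end{prop}

\begin{proof}
Put
\[
\rho(h)=\sum_i\theta_H\big((h+W_i)\,\triangle\,W_i\big),\qquad c=2\sum_i\theta_H(W_i)>0 .
\]
The function $\rho$ is even, and it is continuous because translation is continuous in $L^1(H)$. It equals $c$ outside the compact set $\bigcup_i(W_i-W_i)$. If $\rho(h)=0$, then the open set $W_i^\circ\setminus(h+W_i)$ is null and hence empty, so $W_i\subset h+W_i$. By symmetry equality holds, and $h=0$ by (\ref{irred}). It follows that the sets $U_\epsilon=\{h:\rho(h)<\epsilon\}$, $0<\epsilon\le c$, form a base at $0$ in $H$.

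By Proposition~\ref{density}, $\Lam_i$ differs from $\Lam(W_i)$ by a set of density zero. For $t\in L$ we have $t+\Lam(W_i)=\Lam(\phi(t)+W_i)$, so the same proposition gives $d(t+\Lb,\Lb)=\rho(\phi(t))$. For $t\notin L$ the sets $t+\Lam_i$ and $\Lam_i$ are disjoint, so $d(t+\Lb,\Lb)=c$. Thus $P_\epsilon=\Lam(U_\epsilon)$ for $\epsilon\le c$, and
\[
\{g\in G:[g,0]\in[V\times U_\epsilon]\}=V+\Lam(-U_\epsilon)=V+P_\epsilon .
\]
The sets $[V\times U_\epsilon]$ form a base at $0$ in $\T$, which proves the first assertion. Since $\T$ is compact and the image of $G$ is dense, $\T$ is the Hausdorff completion of $G$ in this topology.
\end{proof}

Propositions~\ref{graph} and~\ref{AT} together prove Theorem~\ref{frommodel}.

\medskip
\noindent{\sc Proof of Theorem~\ref{main}.}
Assume (i). The hull $\X(\Lb)$ is compact by Proposition~\ref{meyer}, so $\A(\Lb)$ is a compact group, and $\beta$ has a one-point fibre. Theorem~\ref{tomodel} with $Z=\A(\Lb)$ gives (iii). Trivially (iii) implies (ii), and (ii) implies (i) by Theorem~\ref{frommodel}. \qed

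\end{document}
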